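# Yang's rigidity theorem by the second derivative test

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Yang proved that a holomorphic map $M\to N$ of compact complex manifolds is constant if $T_N^*$ is nef and $\mathcal O_{T_M^*}(-1)$ is RC-positive, or equivalently $\mathcal O_{T_M^*}(1)$ is not pseudo-effective. We give a short direct proof of both forms, without using their equivalence. The first form needs only the second derivative test. The second also needs two textbook closure properties of plurisubharmonic functions.

## 1. Introduction

All manifolds are connected, and none is assumed to be Kähler. The definitions are recalled in §2.

**Theorem 1** (Yang [Y1, Theorems 1.1 and 1.2]). *Let $M$ and $N$ be compact complex manifolds with $\mathcal O_{T_N^*}(1)$ nef. Assume that either*

*(a) $\mathcal O_{T_M^*}(-1)$ is RC-positive, or*

*(b) $\mathcal O_{T_M^*}(1)$ is not pseudo-effective.*

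*Then every holomorphic map $f:M\to N$ is constant.*

### Earlier proofs

I know of two proofs of (a), both due to Yang.

1. The original proof [Y1] constructs a partially positive line bundle on an iterated projective bundle. It then applies the Andreotti–Grauert vanishing theorem, the Le Potier isomorphism and Serre duality.

2. The second proof [Y2, Corollary 1.6] applies the maximum principle, through Hessian estimates for a generalized energy density. To handle nefness it uses the approximation theorem of Demailly–Peternell–Schneider [DPS, Theorem 1.12]. That theorem provides almost semipositive Hermitian metrics on the bundles $\mathrm{Sym}^kT_N^*$, and rests on Bergman kernels and $L^2$ estimates.

Form (b) is obtained in [Y1] from the equivalence of (a) and (b). This equivalence is a separate theorem [Y3]. Its proof uses the duality between pseudo-effective classes and Gauduchon metrics, and the solution of an elliptic equation.

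Short maximum principle proofs are known when $N$ carries a Hermitian metric with a suitable curvature sign ([Y2, Corollary 1.3], [XYY]). These do not treat the nef hypothesis.

### What is new

The contribution of this note is the proof in §3. It uses the metrics in the definition of nefness directly, as functions on $T_N$, and composes them with $df$.

- For (a), it needs no cohomology, symmetric powers, approximation theorem or curvature tensor computation. Its only inputs are compactness and the second derivative test.
- For (b), it constructs the required singular metric from the same functions. The equivalence theorem of [Y3] is not used.

The proof also works for singular metrics, which gives an extension anticipated in [Y1, Remark 3.3]; see §4.

The individual devices are known. Viewing metrics on the tautological bundle as Finsler metrics goes back to Kobayashi [K]. Maximizing a ratio of norms over tangent directions appears in [Wa], [Y2] and [XYY]. The averaging in Step 1 is a normalized form of a standard device, found in [Y1, proof of Theorem 3.10] and [Wu, §2]. Step 3 is the usual upper envelope construction. The point is that these devices suffice by themselves.

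## 2. Definitions

Write $dd^c=\sqrt{-1}\,\partial\bar\partial$, and "psh" for plurisubharmonic. We allow psh functions to be identically $-\infty$. Pull-backs of forms under bundle projections are not indicated.

Let $E$ be a holomorphic vector bundle on a compact complex manifold. Let $E^\circ$ be the complement of the zero section, and let $\mathbb P(E)=E^\circ/\mathbb C^*$ be the bundle of lines in $E$. As in [Y1], $\mathcal O_{E^*}(-1)$ is the line bundle on $\mathbb P(E)$ whose fibre over a line is that line, and $\mathcal O_{E^*}(1)$ is its dual.

A **weight** on $E$ is an upper semicontinuous function $\varphi:E^\circ\to[-\infty,\infty)$ such that
$$\varphi(tv)=\varphi(v)+\log|t|^2\qquad(t\in\mathbb C^*).$$
The nonzero vectors of $\mathcal O_{E^*}(-1)$ are exactly the points of $E^\circ$. So a metric on $\mathcal O_{E^*}(-1)$, or on its dual, is described by the weight $\varphi=\log\|\cdot\|^2$. The form $dd^c\varphi$ descends to $\mathbb P(E)$, where it is the curvature of $\mathcal O_{E^*}(1)$. The usual definitions therefore read as follows.

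- $\mathcal O_{E^*}(1)$ is **nef** if, for every Hermitian metric $\Omega$ on $\mathbb P(E)$ and every $\varepsilon>0$, some smooth weight $\psi$ satisfies $dd^c\psi\ge-\varepsilon\Omega$.
- $\mathcal O_{E^*}(-1)$ is **RC-positive** if, for some smooth weight $g$, the form $dd^cg$ has a negative eigenvalue at every point.
- $\mathcal O_{E^*}(1)$ is **pseudo-effective** if there is a psh weight that is not identically $-\infty$.

For part (b) only, we use the following two facts [D, Chapter I, Theorems 5.4 and 5.7].

**(P1)** A decreasing limit of psh functions is psh.

**(P2)** If the functions $u_k$ are psh and locally uniformly bounded above, then the upper semicontinuous regularization $(\sup_k u_k)^*$ is psh.

## 3. The proof

It costs nothing to replace $df$ by an arbitrary bundle map.

**Theorem 2.** *Let $E\to X$ and $F\to Y$ be holomorphic vector bundles over compact complex manifolds, with $\mathcal O_{F^*}(1)$ nef. Let $A:E\to F$ be a holomorphic, fibrewise linear map covering a holomorphic map $f:X\to Y$, and suppose $A\not\equiv0$. Then for every smooth weight $g$ on $E$ there is a point $v\in E^\circ$ such that:*

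*(a) $dd^cg\ge0$ at $v$;*

*(b) some psh weight $U$ on $E$ satisfies $U\le g$ and $U(v)=g(v)$.*

Conclusion (a) says that $\mathcal O_{E^*}(-1)$ is not RC-positive. Conclusion (b) shows that $\mathcal O_{E^*}(1)$ is pseudo-effective. If $f:M\to N$ is nonconstant, then $A=df:T_M\to T_N$ is not identically zero. So Theorem 2 implies both parts of Theorem 1.

*Proof of Theorem 2.*

**Step 1: move the error term to the base.** Fix a Hermitian metric on $F$ and let $\lambda(w)=\log|w|^2$. On each fibre of $\mathbb P(F)\to Y$, the form $dd^c\lambda$ is the Fubini–Study form. Hence, for a sufficiently large Hermitian metric $\omega$ on $Y$,
$$\Omega:=dd^c\lambda+\omega>0\quad\text{on }\mathbb P(F).$$
(The unit tangent vectors on which $dd^c\lambda\le0$ form a compact set containing no vertical vector. So any $\omega$ has a positive lower bound on this set, and we rescale $\omega$.)

For each $k\ge2$, nefness gives a smooth weight $\psi_k$ on $F$ with $(k-1)\,dd^c\psi_k\ge-\Omega$. Equivalently, the weight
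$$\varphi_k=\frac{(k-1)\psi_k+\lambda}{k}\qquad\text{satisfies}\qquad dd^c\varphi_k\ge-\frac{\omega}{k}.\tag{1}$$
Set $\varphi_k=-\infty$ on the zero section. The difference $\varphi_k-\lambda$ descends to $\mathbb P(F)$ and so is bounded above. Thus $\varphi_k$ is upper semicontinuous on all of $F$.

**Step 2: proof of (a).** Put $u_k=\varphi_k\circ A$, a weight on $E$. The function $u_k-g$ descends to the compact manifold $\mathbb P(E)$. It is upper semicontinuous and not identically $-\infty$, so it attains a finite maximum. After adding a constant to $\varphi_k$, we may assume that this maximum is $0$. Hence there is a vector $v_k$ in the compact set $\{g=0\}\subset E^\circ$ with
$$u_k\le g\ \text{ on }E^\circ,\qquad u_k(v_k)=g(v_k)=0.\tag{2}$$
In particular $Av_k\ne0$, so $u_k$ is smooth near $v_k$. The second derivative test and (1) give
$$dd^cg\ \ge\ dd^cu_k\ \ge\ -\frac{f^*\omega}{k}\qquad\text{at }v_k .$$
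Let $v$ be the limit of a subsequence of $(v_k)$. Then $dd^cg\ge0$ at $v$. This proves (a).

**Step 3: proof of (b).** On $E^\circ$ define
$$U_j=\Big(\sup_{k\ge j}u_k\Big)^*,\qquad U=\lim_{j\to\infty}U_j .$$
The $U_j$ form a decreasing sequence of weights, so $U$ is a weight. By (2), we have $U_j\le g$ everywhere and $U_j(v_k)=0$ for $k\ge j$. Upper semicontinuity then gives $U_j(v)=0=g(v)$. Hence $U\le g$ and $U(v)=g(v)$.

It remains to check that $U$ is psh, which is a local matter. On a small coordinate ball $B\subset Y$, choose $\rho=C|z|^2$ with $dd^c\rho\ge\omega$. For $k\ge j$, the function $\varphi_k+\rho/j$ is psh on $F|_B$. Off the zero section this follows from (1). On the zero section its value is $-\infty$, so the sub-mean value inequality is automatic.

Composing with $A$ shows that $u_k+(\rho\circ f)/j$ is psh on $E^\circ|_{f^{-1}(B)}$ for $k\ge j$. By (P2), so is $U_j+(\rho\circ f)/j$. These functions decrease to $U$, so $U$ is psh by (P1). ∎

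**Remark.** Step 1 is needed because $A$ may have a kernel. The induced map $\mathbb P(E)\dashrightarrow\mathbb P(F)$ is then only meromorphic, and the pull-back of the error $\varepsilon\Omega$ can be unbounded. The error in (1) comes from $Y$, so its pull-back is smooth, and no resolution of indeterminacy is required.

## 4. Consequences

This section is not needed for Theorem 1.

### The vanishing theorems

Let $\mathcal E$ and $\mathcal F$ be holomorphic vector bundles on a compact complex manifold $X$, with $\mathcal O_{\mathcal F}(1)$ nef. Suppose that $\mathcal O_{\mathcal E^*}(-1)$ is RC-positive, or that $\mathcal O_{\mathcal E^*}(1)$ is not pseudo-effective. Theorem 2 with $f=\mathrm{id}_X$, $E=\mathcal E$ and $F=\mathcal F^*$ gives
$$H^0(X,\mathcal E^*\otimes\mathcal F^*)=0.$$
These are Theorems 3.1 and 3.2 of [Y1].

### Hermitian curvature hypotheses

Consider a Hermitian holomorphic bundle with Chern curvature $R$. In a holomorphic frame that is normal at $z=0$,
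$$|w|^2=\sum_a|w_a|^2-\sum R_{i\bar ja\bar b}\,z_i\bar z_jw_a\bar w_b+O(|z|^3).$$
So the Levi form of $\log|w|^2$ at $(0,w)$, on a vector with base component $\xi$ and fibre component $\eta$, equals
$$-\frac{R(\xi,\bar\xi,w,\bar w)}{|w|^2}+\frac{|\eta|^2|w|^2-|\langle\eta,w\rangle|^2}{|w|^4}.\tag{3}$$

Suppose $T_M$ is RC-positive, meaning that for each $w\neq0$ some $\xi$ has $R(\xi,\bar\xi,w,\bar w)>0$. Taking $\eta=0$ in (3) shows that hypothesis (a) of Theorem 1 holds. This gives [Y1, Theorem 1.3].

Now let $N$ be a Hermitian manifold, not necessarily compact, with nonpositive holomorphic bisectional curvature. By (3), the weight $\log|w|^2$ is psh on $T_N$, and hence on $F=f^*T_N$. So $\mathcal O_{F^*}(1)$ is nef. Theorem 2, applied to $df:T_M\to f^*T_N$ over $X=Y=M$, gives [Y1, Corollary 1.4].

### Singular metrics

Call a weight *quasi-psh* if it is locally the sum of a psh function and a smooth function.

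**Proposition 3.** *Theorem 2 remains true if nefness is replaced by the following hypothesis. For every Hermitian metric $\Omega$ on $\mathbb P(F)$ and every $\varepsilon>0$, there is a quasi-psh weight $\psi$ on $F$ that satisfies $dd^c\psi\ge-\varepsilon\Omega$ as currents and is finite at some point of $A(E)\cap F^\circ$.*

*Proof.* Step 1 holds with (1) read as an inequality of currents. The finiteness assumption gives $u_k\not\equiv-\infty$, so (2) still holds, and we choose $v$ as before. Step 3 does not use smoothness of $\varphi_k$, so it proves (b).

For (a), work in local coordinates on $E^\circ$ around $v$. For any direction $\zeta$ and small $r>0$, part (b) gives
$$g(v)=U(v)\le\frac1{2\pi}\int_0^{2\pi}U(v+re^{i\theta}\zeta)\,d\theta\le\frac1{2\pi}\int_0^{2\pi}g(v+re^{i\theta}\zeta)\,d\theta .$$
Expanding the right side to second order in $r$ shows that $dd^cg\ge0$ at $v$. ∎

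For example, let $f=\mathrm{id}_X$ and let $F^*$ be strongly pseudo-effective in the sense of [Wu, Definition 1]. Then there are quasi-psh weights with $dd^c\psi\ge-\varepsilon\Omega$ that are smooth over the complement of a proper analytic subset of $X$. A nonzero $A$ is nonzero over a dense open subset of $X$, so Proposition 3 applies. The vanishing theorems above therefore hold for strongly pseudo-effective $\mathcal F$. This is an extension of the kind predicted in [Y1, Remark 3.3].

## References

Statement numbers for papers with an arXiv identifier refer to the arXiv version.

[D] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, Institut Fourier, 2012.

[DPS] J.-P. Demailly, T. Peternell and M. Schneider, *Compact complex manifolds with numerically effective tangent bundles*, J. Algebraic Geom. 3 (1994), 295–345.

[K] S. Kobayashi, *Negative vector bundles and complex Finsler structures*, Nagoya Math. J. 57 (1975), 153–166.

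[Wa] X. Wan, *Holomorphic sectional curvature of complex Finsler manifolds*, arXiv:1710.10246.

[Wu] X. Wu, *Strongly pseudo-effective and numerically flat reflexive sheaves*, arXiv:2004.14676.

[XYY] Z. Xiong, X. Yang and S.-T. Yau, *RC-positivity, Schwarz's lemma and comparison theorems*, arXiv:2412.02553.

[Y1] X. Yang, *RC-positivity, vanishing theorems and rigidity of holomorphic maps*, J. Inst. Math. Jussieu 20 (2021); arXiv:1807.02601.

[Y2] X. Yang, *RC-positivity and the generalized energy density I: Rigidity*, J. Differential Geom. 128 (2024); arXiv:1810.03276.

[Y3] X. Yang, *A partial converse to the Andreotti–Grauert theorem*, Compos. Math. 155 (2019); arXiv:1707.08006.
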